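# Rigidity of Landau–Ginzburg models for homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spacek and Wang proved that their Plücker coordinate Landau–Ginzburg models for the Cayley plane and the Freudenthal variety are isomorphic to Rietsch's Lie-theoretic models. We show that there are exactly six and four such isomorphisms, respectively, and none to any other Lie-theoretic model. More generally, we classify all isomorphisms between Rietsch's models, in every Lie type, for every parabolic subgroup and for all nonzero quantum parameters. In particular, the mirror of $G/P$, regarded only as a variety with a function, determines $G$, $P$ and the quantum parameters.

## 1. Introduction

Let $G$ be a simple, simply-connected complex algebraic group, and let $P$ be the parabolic subgroup associated to a nonempty set $I^P$ of nodes of its Dynkin diagram. For each $q\in(\mathbb C^*)^{I^P}$, Rietsch [R] constructed a Landau–Ginzburg model $\mathcal M(G,P,q)$, consisting of a smooth affine variety and a regular function on it, the superpotential. Its Jacobi ring is the small quantum cohomology of $G/P$ at $q$. See Chow [C] for this and for the stronger statement about $D$-modules.

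The *canonical* models express the superpotential in Plücker coordinates on the Langlands dual homogeneous space. They were first found for Grassmannians [MR], Lagrangian Grassmannians [PR] and quadrics [PRW]. Spacek and Wang [SW1] constructed them for $E_6/P_6$ and $E_7/P_7$, and their main theorem identifies these two models with Rietsch's. Such identifications have since been obtained for all cominuscule spaces [SW2] and for partial flag varieties of type $A$ [LRYZ].

These are existence results. They leave open how many isomorphisms there are, and whether a model could also be isomorphic to the mirror of another space, or to the mirror at another value of $q$. We answer both questions for all $G/P$.

An *isomorphism of models* means an isomorphism of algebraic varieties that pulls back one superpotential to the other. We assume no compatibility with a volume form, a torus action or a cluster structure.

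**Theorem 1.1.** *The models $\mathcal M(G,P,q)$ and $\mathcal M(G',P',q')$ are isomorphic if and only if an isomorphism of Dynkin diagrams carries $I^P$ to $I^{P'}$ and $q$ to $q'$.*

**Theorem 1.2.** *Let $d$ be the number of diagram automorphisms preserving $I^P$ and $q$. The automorphism group of $\mathcal M(G,P,q)$ is generated by the explicit maps of Section 4, and its order is as follows.*

| $(G,I^P)$, up to isomorphism of marked diagrams | order |
|---|---|
| $(A_n,\{1\})$, $n\ge1$ | $(n+1)!$ |
| $(B_n,\{1\})$ or $(C_n,\{1\})$, $n\ge2$ | $2^n$ |
| $(D_n,\{1\})$, $n\ge3$ | $2^{n+1}$ |
| any other minuscule or cominuscule pair | $2d\cdot\#Z(G)$ |
| any remaining pair | $2d$ |

Both theorems apply to all the canonical models listed above. For the exceptional family they sharpen the theorem of Spacek and Wang as follows.

**Corollary 1.3.** *Fix $q\in\mathbb C^*$. For the Cayley plane there are exactly six isomorphisms from the canonical model to the Lie-theoretic model, forming a torsor under $S_3$. For the Freudenthal variety there are exactly four, forming a torsor under $(\mathbb Z/2)^2$. Neither canonical model is isomorphic to a Lie-theoretic model for another space or another value of $q$.*

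Theorem 1.1 even distinguishes different presentations of one variety, such as $Q_5=G_2/P_1=B_3/P_1$. Corollary 5.3 extends the classification to semisimple groups. Remark 5.4 shows that Theorem 1.1 fails if one forgets the superpotential or allows birational maps.

The proof starts by recovering a torus action from the mirror variety alone. It also recovers a Poisson bracket, in most cases up to a scalar and a correction from the torus. The summands of the superpotential are its weight components, so any isomorphism permutes them. Their iterated brackets determine the Cartan matrix and generate the function field.

Several ingredients come from earlier work.

- The use of logarithmic volume forms to compare torus charts follows Gross, Hacking and Keel [GHK].
- The bracket is the classical limit of the one in Feigin's homomorphism [B].
- Proposition 3.4 adapts the classification of compatible brackets by Gekhtman, Shapiro and Vainshtein [GSV].
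- Proposition 5.1 is analogous to the results of Levitt and Yakimov [LY] on Poisson automorphisms of Schubert cells.
- Some of the symmetries are known. The map $\kappa$ below is a parabolic form of the geometric Schützenberger involution (see [Ch]), and the cyclic symmetry for Grassmannians appears in [MR].

Section 2 recalls Rietsch's model and collects facts about root systems. Section 3 constructs the invariants, and Section 4 the symmetries. The theorems are proved in Section 5.

## 2. Preliminaries

### 2.1. Conventions and notation

Let $H=G^\vee$ be the Langlands dual group, which is adjoint. From now on, roots, weights and Dynkin types refer to $H$, numbered as in [Bou], and representations are those of its universal cover. The table in Theorem 1.2 is unchanged by this switch.

Let $I=\{1,\dots,n\}$ be the set of nodes. We use a maximal torus $T$ with Lie algebra $\mathfrak t$, opposite Borel subgroups $B_\pm$, and the unipotent radical $U$ of $B_+$. The Chevalley generators are $e_i,f_i$, and
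$$x_i(a)=\exp(ae_i),\qquad y_i(a)=\exp(af_i),\qquad \bar s_i=x_i(-1)y_i(1)x_i(-1).$$
Put $C_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ and $(\alpha_i,\alpha_j)=d_iC_{ij}$, with $\min d_i=1$. The highest root is $\theta$. Let $\chi_i:U\to\mathbb C$ be the additive character dual to $e_i$, and set $\chi=\sum_i\chi_i$.

An isomorphism $\delta$ of Dynkin diagrams induces an isomorphism of groups with $x_i(a)\mapsto x_{\delta(i)}(a)$ and $y_i(a)\mapsto y_{\delta(i)}(a)$. We write $*$ for the automorphism induced by $-w_0$. Let $\iota$ be the anti-automorphism that fixes all $x_i(a)$ and $y_i(a)$ and inverts $T$.

Set $w=w_0w_P$, where $w_P$ is the longest element of $W_P$, and let $\ell$ be its length. The inversions of $w$ are the positive roots whose support meets $I^P$. They are the roots of a subgroup $U^P\subset U$.

Put $J=(I^P)^*$ and $K=I\setminus J$, and let $w_K$ be the longest element of $W_K$. For $j\in J$ define
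$$\gamma_j=w_K\alpha_j=-w\alpha_{j^*}=\sum_i n_{ij}\alpha_i .$$
This root is $K$-dominant, and its support is the component of $K\cup\{j\}$ containing $j$.

For dominant $\lambda$, let $V_\lambda$ be the irreducible module of lowest weight $-\lambda$. Choose a lowest vector $\xi$, and normalize the contravariant form by $\langle\xi,\xi\rangle=1$. The functions $p_\eta(u)=\langle u\xi,\eta\rangle$, for all $\lambda$ and $\eta\in V_\lambda$, span $\mathbb C[U]$. For $x\in W$, we write $p_{i,x}$ for $p_\eta$ when $\eta\in V_{\varpi_i}$ is the extremal vector of weight $-x\varpi_i$ obtained from $\xi$ by divided powers of the $e_j$.

### 2.2. Rietsch's model and the Lusztig torus

We use the formulation of [R] in terms of geometric crystals [BK, LT]. Put $v=w^{-1}$. Let $t\in T$ satisfy $\alpha_k(t)=q_k$ for $k\in I^P$ and $\alpha_k(t)=1$ otherwise. The model is
$$B_-\cap U\,t\bar v\,U,\qquad \mathcal W_q(u_1t\bar vu)=\chi(u_1)+\chi(u).$$

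**Lemma 2.1.** *This model is isomorphic to $Y=U\cap B_-wB_-$ with the superpotential*
$$\mathcal W_q=\sum_{i\in I}\chi_i+\sum_{j\in J}\psi_j,\qquad \psi_j=q_{j^*}\frac{p_{j^*,ws_{j^*}}}{p_{j^*,w}} .$$

*Proof.* The factorization $u_1t\bar vu$ is unique if we require $u_1\in U^P$. Given $u$, a factor $u_1$ placing the product in $B_-$ exists exactly when $u\in\bar v^{-1}U^PB_-=B_-wB_-$. It is then unique and depends regularly on $u$.

We have $\chi_k(u_1)=0$ for $k\notin I^P$. For $k\in I^P$, the vectors $\bar vu\xi$ and $t^{-1}u_1^{-1}t\xi$ of $V_{\varpi_k}$ are proportional. Comparing their coefficients of $\xi$ and $e_k\xi$ gives $\chi_k(u_1)=\psi_{k^*}(u)$. ∎

We call the $\chi_i$ and $\psi_j$ the *terms* of the model, and we write $\psi$ for $\psi_j$ when $J=\{j\}$. Under conjugation by $T$, the terms have the pairwise distinct weights $\alpha_i$ and $-\gamma_j$. The monoid of nonnegative integer relations among these weights is freely generated by the formal sums
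$$M_j=[\psi_j]+\sum_i n_{ij}[\chi_i],\qquad j\in J. \tag{2.1}$$

We recall some standard facts about $Y$; see [BZ]. It is an open subset of the cell $B_-wB_-/B_-\cong\mathbb C^\ell$. It is also the locus in its closure $\overline Y\subset U$ where all $p_{i,w}$ are nonzero. Thus $Y$ is smooth, affine and factorial.

Fix a reduced word $(i_1,\dots,i_\ell)$ for $w$. The map
$$(a_1,\dots,a_\ell)\longmapsto x_{i_1}(a_1)\cdots x_{i_\ell}(a_\ell)$$
identifies $(\mathbb C^*)^\ell$ with an open subset $\mathcal T\subset Y$, the *Lusztig torus*. On $\mathcal T$, each $p_{i,x}$ is a polynomial with nonnegative coefficients, and
$$\chi_i=\sum_{i_l=i}a_l,\qquad p_{i,w}=\prod_l a_l^{m_{il}},\qquad m_{il}=\langle s_{i_{l+1}}\cdots s_{i_\ell}\varpi_i,\alpha_{i_l}^\vee\rangle\ge0. \tag{2.2}$$
Every $a_l$ occurs in some $p_{i,w}$. These $n$ monomials are multiplicatively independent, since the last variable in $p_{i,w}$ belongs to the last occurrence of the letter $i$.

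### 2.3. Three classes of models

Call $(H,I^P)$ *nested* if it is isomorphic to one of
$$(A_n,\{1\}),\quad (A_n,\{1,n\}),\quad (B_n,\{1\}),\quad (C_n,\{1\}),\quad (D_n,\{1\}).$$
Here $n\ge1$ in the first family, $n\ge3$ in the last, and $n\ge2$ in the others. Except in the first family, we use the reduced word
$$(1,2,\dots,m,\ \text{core},\ m,\dots,2,1). \tag{2.3}$$
In types $A,B,C$ we have $m=n-1$ and the core is $(n)$. In type $D$ we have $m=n-2$ and the core is $(n-1,n)$.

A pair that is not nested is *special* if it is minuscule or cominuscule, and *ordinary* otherwise. The dimensions of the flag varieties show that $\ell\ge n+2$ for every pair that is not nested.

**Lemma 2.2.** *Suppose the pair is not nested, and let $i,j$ be adjacent nodes. In any reduced word for $w$, one of the following holds:*

1. *$ijij$ or $jiji$ is a subword;*
2. *one of the two nodes is a leaf and occurs exactly once, between two occurrences of the other.*

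*Proof.* In rank two we have $\ell\ge4$, so assume $n\ge3$ and that both alternatives fail. Cut the diagram at the edge $ij$ into $I_1\ni i$ and $I_2\ni j$, with root systems $\Phi_1,\Phi_2$ and Weyl groups $W_1,W_2$. After exchanging the names if necessary, we have $|I_2|\ge2$, and no $i$ occurs between two $j$'s. Commuting letters gives a length-additive factorization
$$w=xyz,\qquad x,z\in W_1,\quad y\in W_2 .$$
Hence $\operatorname{Inv}(w)=\operatorname{Inv}(z)\sqcup z^{-1}\operatorname{Inv}(y)\sqcup z^{-1}y^{-1}\operatorname{Inv}(x)$.

Let $\mathrm{pr}$ be the projection of the root lattice that deletes the $I_1$-coordinates. It is $W_1$-invariant. For $\beta\in\Phi_1$, the difference $y^{-1}\beta-\beta$ lies on the line $L$ spanned by $\varpi_j-y^{-1}\varpi_j$. Therefore:

(†) On the inversions whose projection is not in $L$, the map $\mathrm{pr}$ is injective, with values in $\Phi_2$.

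Suppose $k\in I^P\cap I_1$. Let $j'\in I_2$ be a neighbour of $j$, and choose $\mu\in\{\alpha_j,\alpha_j+\alpha_{j'}\}$ outside $L$. If the support of $\beta\in\Phi_1^+$ contains $i$ and meets $I^P$, then $\beta+\mu$ is an inversion. By (†) there is only one such $\beta$. So $I_1$ is a path of type $A$ from $k$ to $i$, and $I^P\cap I_1=\{k\}$.

Suppose $k\in I^P\cap I_2$. If the support of $\mu\in\Phi_2^+$ contains $j$ and meets $I^P$, then $\mu$ and $\mu+\alpha_i$ are both inversions, so $\mu\in L$. Thus $\mu$ is unique, $I_2$ is a path of type $A$ from $j$ to $k$, and $I^P\cap I_2=\{k\}$. By (†), every positive root of full support has equal coefficients at the leaf $k$ and at its neighbour. Outside type $A$, the highest root or the highest short root violates this. So $H$ has type $A_n$ and, by the previous paragraph, $I^P\subset\{1,n\}$. The pair is then nested.

It remains to treat $I^P=\{k\}\subset I_1$. The element $w^{-1}$ is associated to $\{k^*\}$, so the same arguments show that either the pair is nested or $k^*=k$. In the latter case, $k$ is the only possible right descent of $z$ and the only possible left descent of $x$. Since $k$ is an end of the path $I_1$, we obtain $w\in\{1,s_k\}W_P\{1,s_k\}$. Together with $w\varpi_k=-\varpi_k$, this shows that the coefficient of $\alpha_k$ in $\varpi_k$ is at most $1$. By the tables of fundamental weights in [Bou], this occurs only for nested pairs. ∎

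For $i,j\in J$, put $b_{ij}=(\alpha_i,\gamma_j)=(\alpha_i,w_K\alpha_j)$. This matrix is symmetric.

**Lemma 2.3.** *If $|J|\ge2$, then $\sum_{j\ne i}b_{ij}<0$ for every $i\in J$. If $J=\{j\}$ and the pair is not nested, then $b_{jj}=0$ exactly when the pair is special. In that case $\gamma_j=\theta$, except for $(B_n,\{n\})$, where $\gamma_j$ is the highest short root.*

*Proof.* For $i\ne j$, the node $i$ lies outside the support of $\gamma_j$, so $b_{ij}\le0$. The inequality is strict when $j$ is a node of $J\setminus\{i\}$ nearest to $i$.

Now let $J=\{j\}$, and grade the Lie algebra of $H$ by the coefficient of $\alpha_j$. The part of degree one is an irreducible module for the Levi factor, with lowest weight $\alpha_j$ and highest weight $\gamma_j$.

Suppose $\alpha_j$ is long. If the part of degree two is nonzero, then $\gamma_j+\beta$ is a root for some root $\beta$ of degree one, and $b_{jj}\le(\beta,\gamma_j)<0$. Otherwise $\gamma_j=\theta$, which is orthogonal to $\alpha_j$ except at the ends of a diagram of type $A$.

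If $\alpha_j$ is short, direct calculation gives $\langle\gamma_j,\alpha_j^\vee\rangle=0$ for $(B_n,\{n\})$ and $(C_n,\{1\})$. It gives $-1$ in the remaining cases of types $C_n$, $F_4$ and $G_2$. ∎

## 3. Invariants of the mirror variety

### 3.1. The volume form and the boundary of the Lusztig torus

The invariant volume form of a torus has at most a simple pole along any divisorial valuation. It has a pole exactly along the toric, or monomial, valuations (see [GHK, Section 1]). Put $\omega=\bigwedge_l d\log a_l$.

**Lemma 3.1.** *The form $\omega$ is regular on $Y$. Every open torus in $Y$ has invariant form proportional to $\omega$, and hence has the same toric valuations as $\mathcal T$.*

*Proof.* Let $\nu$ be a monomial valuation that is nonnegative on $\mathbb C[Y]$. By (2.2), the inequalities $\nu(\chi_i)\ge0$ give $\nu(a_l)\ge0$ for all $l$. The equations $\nu(p_{i,w})=0$ then force $\nu=0$. So no prime divisor of $Y$ is toric, and $\omega$ is regular.

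On another open torus, $\omega$ is a Laurent polynomial times the invariant form. Since $\omega$ has at most simple poles, this polynomial is nonnegative under all toric valuations of that torus. It is therefore constant. ∎

Let $\mathfrak L^r(Y)$ be the space of regular $r$-vector fields $\pi$ on $Y$ such that
$$\nu\bigl(\pi(d\log g_1,\dots,d\log g_r)\bigr)\ge0$$
for all toric valuations $\nu$ and all nonzero rational functions $g_1,\dots,g_r$. By Lemma 3.1, these spaces are preserved by every isomorphism between mirror varieties.

Taking the $g_i$ to be monomials shows that an element of $\mathfrak L^r(Y)$ is translation invariant on $\mathcal T$. Conversely, invariant vector fields do not decrease monomial valuations. Thus $\mathfrak L^r(Y)$ consists exactly of the invariant $r$-vector fields on $\mathcal T$ that extend regularly to $Y$.

Call a position $k$ *repeated* if the letter $i_k$ occurs again later, and let $k^+$ be its next occurrence. There are $\ell-n$ repeated positions. The ratios $z_k=a_{k^+}/a_k$ generate the lattice of $T$-invariant monomials.

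**Lemma 3.2.** *The prime divisors of $Y$ outside $\mathcal T$ are divisors $E_k$ indexed by the repeated positions. We have $z_k=-1$ on $E_k$, and*
$$\operatorname{ord}_{E_k}(a_l)=\begin{cases}-1&l=k,k^+,\\ -C_{i_ki_l}&k<l<k^+,\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* Put $i=i_k$, and substitute
$$a_k=s^{-1},\qquad a_{k^+}=s'-s^{-1},\qquad a_l=s^{-C_{ii_l}}a_l'\quad(k<l<k^+), \tag{3.1}$$
with $a_l=a'_l$ for the other $l$. Let $Z_k$ be the variety with coordinates $s,s'\in\mathbb C$ and $a_l'\in\mathbb C^*$, subject to $ss'\ne1$.

For $j\neq i$, the Serre relation shows that $x_i(s^{-1})x_j(s^{-C_{ij}}a)x_i(-s^{-1})$ is polynomial in $s$. So the parametrization of $\mathcal T$ extends to a morphism $Z_k\to\overline Y$. The exponents in (2.2) satisfy
$$m_{jk}+m_{jk^+}+\sum_{k<l<k^+}C_{ii_l}m_{jl}=0\qquad(j\in I).$$
Hence each $p_{j,w}$ pulls back to a unit, and $Z_k$ maps into $Y$.

The pullback of $\omega$ is $\pm(1-ss')^{-1}ds\wedge ds'\wedge\bigwedge d\log a'_l$, which vanishes nowhere. The map is therefore étale. Being birational, it is an open embedding. Its divisor $s=0$ defines $E_k$, with the stated orders and with $z_k=ss'-1$.

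Finally, $Y$ is factorial and has $n$ independent units. Hence $Y\setminus\mathcal T$ has at most $\ell-n$ prime divisors. ∎

### 3.2. The Poisson bracket

Define a bivector $\pi_0$ on $\mathcal T$ by
$$\{a_k,a_l\}=(\alpha_{i_k},\alpha_{i_l})\,a_ka_l\qquad(k<l).$$
Let $F_i$ be the regular vector field on $Y\subset B_-wB_-/B_-$ generated by left multiplication by $y_i(s)$. Moving $y_i(s)$ through the product $x_{i_1}(a_1)\cdots x_{i_\ell}(a_\ell)$, to first order in $s$, gives
$$F_i(a_l)=-a_l\Bigl(\mathbf 1_{i_l=i}\,a_l+C_{ii_l}\sum_{k<l,\ i_k=i}a_k\Bigr). \tag{3.2}$$
In particular, $F_i\chi_i=-\chi_i^2$ and $\operatorname{div}_\omega F_i=-\chi_i$. For a function $g$ of weight $\mu$, and for $\eta\in V_\lambda$, we have
$$\{\chi_i,g\}=-2d_iF_ig-(\alpha_i,\mu)\chi_ig,\qquad F_ip_\eta=p_{e_i\eta}-\langle\lambda,\alpha_i^\vee\rangle\chi_ip_\eta . \tag{3.3}$$
The first identity follows from (3.2) on taking $g=a_l$. The second follows by differentiating the function $\langle h\xi,\eta\rangle/\langle h\xi,\xi\rangle$ of $hB_-\in H/B_-$.

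**Lemma 3.3.** *The Poisson algebra generated by the $\chi_i$ contains all $p_\eta$. Moreover, $\pi_0\in\mathfrak L^2(Y)$.*

*Proof.* The $e_i$ generate $V_\lambda$ from $\xi$, so the first claim follows from (3.3) by induction. The regular functions with regular Hamiltonian vector field form a Poisson algebra. It contains the $\chi_i$, and hence all $p_\eta$. The differentials of the $p_\eta$ span the cotangent spaces of $Y$, so $\pi_0$ is regular. ∎

**Proposition 3.4.** *We have $\mathfrak L^1(Y)=\mathfrak t$. For $\pi\in\mathfrak L^2(Y)$, there are constants $\varepsilon_k$ such that*
$$\pi(d\log z_k,\cdot)=\varepsilon_k\,\pi_0(d\log z_k,\cdot),$$
*and they all vanish exactly when $\pi\in\Lambda^2\mathfrak t$. If the pair is not nested, then $\mathfrak L^2(Y)=\mathbb C\pi_0\oplus\Lambda^2\mathfrak t$.*

*Proof.* Let $\zeta$ be an invariant vector field that is regular along $E_k$. In the coordinates (3.1), $\zeta(s)$ is a constant multiple of $s$. So $\zeta(z_k)=\zeta(ss')$ vanishes on $E_k$. It is also a constant multiple of $z_k$, and hence it is zero. This proves $\mathfrak L^1(Y)=\mathfrak t$.

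Apply the same observation to $\zeta=\pi(d\log g,\cdot)$, where $g$ is a monomial of order zero along $E_k$. It shows that $\pi(d\log z_k,\cdot)$, as a linear form on monomials, is proportional to $\operatorname{ord}_{E_k}$. For $\pi_0$ the factor is nonzero, since $\{z_k,a_k\}\ne0$. This gives the constants $\varepsilon_k$. They all vanish exactly when $\pi\in\Lambda^2\mathfrak t$, because the $d\log z_k$ span the annihilator of $\mathfrak t$.

Skew-symmetry gives $\varepsilon_k=\varepsilon_l$ whenever $\operatorname{ord}_{E_k}(z_l)\ne0$. This holds for $l=k^+$, so $\varepsilon_k$ depends only on the letter $i_k$. It also holds if $i_k,i_l$ are adjacent and $k<l<k^+<l^+$. Such positions exist whenever $ijij$ or $jiji$ is a subword. For a pair that is not nested, Lemma 2.2 says that the letters occurring more than once form a subtree, each of whose edges has such a subword. So all $\varepsilon_k$ are equal. ∎

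**Corollary 3.5.** *An isomorphism of models matches their terms bijectively, and it matches the relations (2.1).*

*Proof.* The terms are the weight components of the superpotential under $\mathfrak L^1(Y)$. ∎

### 3.3. Spectra of pairs of terms

Let $\pi\in\mathfrak L^2(Y)$, and let $\vartheta,\vartheta'$ be terms. The operator $\vartheta^{-1}\{\vartheta,\cdot\}_\pi$ on $\mathbb C(Y)$ preserves weights. If a nonzero polynomial in this operator kills $\vartheta'$, let $\operatorname{Sp}_\pi(\vartheta,\vartheta')$ be the set of roots of the minimal such polynomial. For $\varepsilon\in\mathbb C$ and $R\in\Lambda^2\mathfrak t$,
$$\operatorname{Sp}_{\varepsilon\pi+R}(\vartheta,\vartheta')=\varepsilon\operatorname{Sp}_\pi(\vartheta,\vartheta')+R(\operatorname{wt}\vartheta,\operatorname{wt}\vartheta'). \tag{3.4}$$
We omit the subscript when $\pi=\pi_0$.

Two terms are *linked* if $\{\vartheta,\vartheta'\}_\pi\notin\mathbb C\vartheta\vartheta'$ for some $\pi\in\mathfrak L^2(Y)$. Isomorphisms of models preserve this relation.

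**Lemma 3.6.**

1. *For $i\ne j$ and $r=-C_{ij}$, we have*
$$\operatorname{Sp}(\chi_i,\chi_j)\subset\{d_i(r-2k):0\le k\le r\}.$$
*Equality holds if $iji$ is a subword of the reduced word, or if the pair is not nested.*
2. *For $r=\max(0,\langle\gamma_j-\varpi_j,\alpha_i^\vee\rangle)$, we have*
$$\operatorname{Sp}(\chi_i,\psi_j)\subset\{(\alpha_i,\gamma_j)-2d_ik:0\le k\le r\}.$$
*If $r=0$, then $\{\chi_i,\psi_j\}=(\alpha_i,\gamma_j)\chi_i\psi_j$.*

*Proof.* Let $g$ have weight $\mu$ and satisfy $F_i^{r+1}g=0$. Put $g_k=\chi_i^{-k}F_i^kg$. By (3.3),
$$\chi_i^{-1}\{\chi_i,g_k\}=-\bigl((\alpha_i,\mu)+2d_ik\bigr)g_k-2d_ig_{k+1}.$$
So the spectrum is contained in $\{-(\alpha_i,\mu)-2d_ik:0\le k\le r\}$. Equality holds if $g_0,\dots,g_r$ are linearly independent.

The denominator of $\psi_j$ comes from the highest vector. Its numerator comes from an extremal vector $\eta$ of weight $\varpi_j-\gamma_j$. Thus $F_i^k\psi_j$ is proportional to $p_{e_i^k\eta}/p_{j^*,w}$, which proves (2).

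For (1), we have $F_i^k\chi_j=p_{e_i^ke_j\xi}$, which vanishes for $k>r$. Independence can be tested after setting some of the $a_l$ to zero.

- On $x_i(a)x_j(c)x_i(b)$, the function $g_k$ is a nonzero multiple of $ca^k/(a+b)^k$. These functions are independent.
- If $r=1$, then on $x_j(a)x_i(c)x_j(b)$ we get $g_0=a+b$ and $g_1=b$, which are independent.

By Lemma 2.2, the only remaining possibility for a pair that is not nested is that $r\ge2$ and $i$ is a leaf occurring once. This forces $H$ to have type $B_n$, with $i=n$ and with $w$ changing exactly one sign. Then $I^P=\{1\}$, which is nested. ∎

## 4. Symmetries of the models

### 4.1. Symmetries present in all types

A diagram isomorphism $\delta$ induces an isomorphism from the model for $(I^P,q)$ to the model for $(\delta I^P,\delta q)$. Define an involution $\sigma$ of $K$ by $\alpha_{\sigma(i)}=-w_K\alpha_i$.

**Lemma 4.1.** *Every model has an involution $\kappa$ that exchanges $\chi_j$ with $\psi_j$ for $j\in J$, and $\chi_i$ with $\chi_{\sigma(i)}$ for $i\in K$.*

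*Proof.* The anti-automorphism $x\mapsto x^{\iota*}$ preserves $B_-$ and sends $u_1t\bar vu$ to $u^{\iota*}\,t\bar v\,u_1^{\iota*}$. It is therefore an involution of Rietsch's model.

Write $u^{\iota*}=u'u''$, with $u'\in U^P$ and $u''$ in the Levi factor. The new factors in Lemma 2.1 are $u'$ and $(\bar v^{-1}u''\bar v)u_1^{\iota*}$. Evaluating the $\chi_i$ on them gives the stated permutation. ∎

### 4.2. Minuscule and cominuscule symmetries

The map $\iota$ reverses the Lusztig coordinates. It thus maps the variety $Y$ for $I^P$ to the one for $(I^P)^*$, fixes every $\chi_i$, and changes the sign of $\pi_0$.

**Lemma 4.2.** *For a special pair, $u\mapsto u^{\iota*}$ is an automorphism of the model that fixes $\psi$.*

*Proof.* Let $I^P=\{k\}$, let $\gamma=\gamma_{k^*}$, and let $\xi^+$ be the highest vector of $V=V_{\varpi_k}$. There is an endomorphism $E$ of $V$ of weight $\gamma$ that commutes with $U$, does not kill $\xi$, and has $\xi^+$ in its image. If $\gamma=\theta$, take $E=e_\theta$. For the spin module of $B_n$, take Clifford multiplication by the highest vector of the vector representation.

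The function $\psi(u)$ is proportional to $\langle Eu\xi,\xi^+\rangle/\langle u\xi,\xi^+\rangle$. Twisting $V$ by $*$ gives its dual, and $u^\iota$ is the conjugate of $u^{-1}$ by a fixed element of $T$. Hence $\psi(u^{\iota*})$ is proportional to $\langle uE\xi,\xi^+\rangle/\langle u\xi,\xi^+\rangle$.

Since $Eu=uE$, our involution multiplies $\psi$ by a constant, which must be $\pm1$. Both $\psi(u)/q$ and $\psi(u^{\iota*})/q$ are positive when all $a_l>0$, so the constant is $1$. ∎

**Lemma 4.3.** *There are automorphisms of the models that permute the terms as follows.*

1. *For $(A_n,\{k\})$: a cyclic permutation of all $n+1$ terms.*
2. *For $(D_n,\{n\})$: one with $\psi\leftrightarrow\chi_1$ and $\chi_{n-1}\leftrightarrow\chi_n$.*
3. *For $(D_n,\{1\})$: one with $\psi\leftrightarrow\chi_n$ and $\chi_1\leftrightarrow\chi_{n-1}$.*

*Proof.* Let $P_-\supset B_-$ be the parabolic subgroup of $H$ associated to $I^P$. The map $u\mapsto uP_-$ identifies $Y$ with the locus in the big cell $U^P\subset H/P_-$ where all the generalized minors $\Delta_{\varpi_i,w^{-1}\varpi_i}$ are nonzero [GLS, Proposition 8.5]; see also [SW2]. In type $D$, use coordinates with quadratic form $\sum_iX_iX_{\bar i}$. Writing out the minors gives the following descriptions of $Y$, each preserved by a linear map $g$.

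1. The variety $Y$ is the locus in the Grassmannian where the Plücker coordinates of all cyclic intervals are nonzero. Let $g$ be the cyclic shift.
2. The variety $Y$ is the locus in the spinor variety where the Plücker coordinates of $\mathrm{Gr}(n,2n)$ indexed by $\{1,\dots,i,\bar1,\dots,\overline{n-i}\}$ are nonzero, for $1\le i<n$. For $i=1$, this coordinate is the product of the first minor and the equation of the complement of the big cell. For $i=n-1$, it is the product of the two spin minors. Let $g$ be the permutation $(1\,\bar1)(n\,\bar n)$, which preserves each index set.
3. The variety $Y$ is the locus in the quadric where $X_1,X_{\bar1},X_n,X_{\bar n}$ and the sums $\sum_{i\le l}X_iX_{\bar i}$, for $2\le l\le n-2$, are nonzero. Let $g$ exchange $X_i$ and $X_{\overline{n+1-i}}$ for all $i$.

In each case $g$ normalizes $T$ and permutes the roots $-\theta,\alpha_1,\dots,\alpha_n$ in the required way. It also preserves $\omega$ up to a scalar, by Lemma 3.1.

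Let $F_0$ be the vector field of $e_\theta$ on $H/P_-$. If $I^P=\{k\}$, then $F_0\log p_{k,w}$ is a nonzero multiple of $\psi$. For any unit $\Delta$ on $Y$, the Hamiltonian vector field of $\log\Delta$ lies in $\mathfrak L^1(Y)=\mathfrak t$. By (3.3),
$$F_i\log\Delta\in\mathbb C\chi_i=\mathbb C\operatorname{div}_\omega F_i\qquad(i\in I).$$
Since $g$ carries $F_0$ to a multiple of some $F_i$ with $i\in I$, it follows that $\psi$ is a multiple of $\operatorname{div}_\omega F_0$.

Thus $\mathcal W_q$ is the divergence of the vector field of an element $N=c_0e_\theta+\sum c_if_i$, with all coefficients nonzero. The $T$-conjugacy class of such an element is determined by $c_0\prod c_i^{n_i}$, where $\theta=\sum n_i\alpha_i$. These elements are not nilpotent [K], so this monomial is, up to a nonzero constant, a coefficient of the characteristic polynomial in the vector representation. Hence $gNg^{-1}$ is $T$-conjugate to $N$. Composing $g$ with an element of $T$ gives the desired automorphism. ∎

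### 4.3. Symmetries of nested models

For $(A_n,\{1\})$, we have $Y=\mathcal T$ and $\mathcal W_q=\sum a_l+q/\prod a_l$. Every permutation of the $n+1$ terms is realized by a unique automorphism.

For the other nested pairs, use the word (2.3). For $1\le i\le m$, let $a_i^-$ and $a_i^+$ be the two coordinates with letter $i$, and let $\tau_i$ exchange them. For $k\in I^P$ we have $ws_k\varpi_k=s_k\varpi_k$, and hence
$$\psi_{k^*}=q_k\chi_k/p_{k,w}. \tag{4.1}$$

**Lemma 4.4.** *Each $\tau_i$ extends to an automorphism of $Y$ that fixes all $\chi_j$. In types $B,C,D$, it preserves $\mathcal W_q$. For $(A_n,\{1,n\})$, no nontrivial product of the $\tau_i$ preserves the line $\mathbb C\psi_1$.*

*Proof.* On the chart (3.1) for the letter $i$, the map $\tau_i$ sends $s$ to $s/(ss'-1)$, fixes $s'$, and multiplies the other coordinates by powers of $ss'-1$. On each of the other charts, it exchanges two of the coordinates $a_l'$. So $\tau_i$ preserves $\mathbb C[\mathcal T]$ and all the valuations $\operatorname{ord}_{E_k}$. By Lemma 3.2, it preserves $\mathbb C[Y]$.

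The remaining claims follow from (4.1) and (2.2). In types $B,C,D$, each $a_i^\pm$ occurs in $p_{1,w}$ with exponent one. In type $A$, exactly one of $a_i^-$ and $a_i^+$ occurs in $p_{n,w}$. ∎

## 5. Proof of the classification

Primes refer to a second model. If neither model is nested and $\var:Y\to Y'$ is an isomorphism of varieties, Proposition 3.4 gives
$$\varphi^*\pi_0'=\varepsilon\pi_0+R,\qquad \varepsilon\ne0,\quad R\in\Lambda^2\mathfrak t. \tag{5.1}$$

### 5.1. Isomorphisms that preserve the characters

**Proposition 5.1.** *Suppose neither model is nested and $\varphi^*\{\chi'_i\}=\{\chi_i\}$. Then there is a diagram isomorphism $\delta$ such that either $\varphi=\delta$ and $\varepsilon=1$, or $\varphi=\delta\circ\iota$ and $\varepsilon=-1$.*

*Proof.* By Lemma 3.6, $\operatorname{Sp}(\chi_i,\chi_j)$ has $1-C_{ij}$ elements for $i\neq j$. By (3.4), the bijection of nodes induced by $\varphi$ therefore preserves the Cartan matrix. Using it to identify the groups, we may assume $\varphi^*\chi_i=\chi_i$ for all $i$. Then $\varphi$ preserves weights.

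For each pair $i,j$, the two models now have the same spectrum, which is real and symmetric about zero. So $R=0$ and $\varepsilon=\pm1$. After composing with $\iota$ if necessary, $\varphi$ preserves the bracket. By (3.3) and induction, $\varphi^*p_\eta=p_\eta$ for all $\eta$. Hence $\varphi$ is the restriction of the identity of $U$. ∎

### 5.2. Locating the quantum terms

Assume the model is not nested. Every ordered pair of terms has a spectrum, by Lemma 3.6 and the involution $\kappa$. Let $c(\vartheta,\vartheta')$ be the mean of $\operatorname{Sp}(\vartheta,\vartheta')$, and extend $c$ bilinearly to formal sums of terms.

If $J=\{j\}$, put $h(\vartheta)=c(\vartheta,M_j)$. If $|J|\ge2$, let $h(\vartheta)$ be the sum of $c(\vartheta,M_j)$ over those $j$ for which $\vartheta$ does not occur in $M_j$. Each $M_j$ has weight zero, so the correction $R$ in (3.4) cancels. By Corollary 3.5, every isomorphism of models satisfies
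$$h'(\vartheta')=\varepsilon\,h(\varphi^*\vartheta'). \tag{5.2}$$

**Lemma 5.2.** *We have $h(\chi_i)=0$ for $i\in K$. For $i\in J$,*
$$h(\chi_i)=-h(\psi_i)=\begin{cases}b_{ii}&|J|=1,\\ \sum_{j\ne i}b_{ij}&|J|\ge2.\end{cases}$$

*Proof.* By Lemma 3.6, $c$ vanishes on all pairs $(\chi_i,\chi_j)$.

Let $i\in K$ and $j\in J$. The integer $r$ in Lemma 3.6(2) is $\langle\gamma_j,\alpha_i^\vee\rangle=-C_{\sigma(i)j}$. The involution $\kappa$ carries $(\chi_i,\psi_j)$ to $(\chi_{\sigma(i)},\chi_j)$, so the spectrum has $r+1$ elements. It is thus the whole progression in Lemma 3.6(2), which has mean zero. Hence $c(\chi_i,M_j)=0$.

Now let $i,j\in J$, and assume $i\ne j$ unless $|J|=1$. Then $r=0$. For $i\ne j$ this holds because $b_{ij}\le0$. For $|J|=1$ it holds because $\gamma_j$ and $\alpha_j$ are distinct roots of equal length. Therefore
$$\{\chi_i,\psi_j\}=b_{ij}\chi_i\psi_j,\qquad c(\chi_i,M_j)=b_{ij}.$$
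Let $\varepsilon_\kappa=\pm1$ be the scalar in (5.1) for $\kappa$. Since $\kappa$ fixes each $M_j$, we have $c(\psi_i,M_j)=\varepsilon_\kappa b_{ij}$. Consequently,
$$c(M_i,M_j)=(1+\varepsilon_\kappa)b_{ij}.$$

The right side is symmetric in $i,j$. The left side is antisymmetric. Indeed, $c$ is antisymmetric on pairs of characters, on their images under $\kappa$ by (3.4), and on pairs whose bracket is proportional to their product. These account for all pairs of terms that occur. So $\varepsilon_\kappa b_{ij}=-b_{ij}$, which proves the lemma. ∎

### 5.3. Proof of Theorems 1.1 and 1.2

The "if" part of Theorem 1.1 was noted in Section 4.1. Let $\varphi$ be an isomorphism of models. It preserves $\ell=\dim Y$, the rank $n=\dim\mathfrak L^1(Y)$, and the number $n+|J|$ of terms.

First suppose that neither model is nested. By Lemmas 2.3 and 5.2, $h$ vanishes identically exactly for special pairs. So both pairs are ordinary or both are special.

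**Ordinary pairs.** The terms with $h\ne0$ are exactly the $\chi_j$ and $\psi_j$ for $j\in J$. If $|J|\ge2$, then $h$ is negative on the first set and positive on the second. By (5.2), $\varphi$ either matches these two sets with their primed counterparts or exchanges them. This is also clear when $|J|=1$.

After composing with $\kappa$ if necessary, $\varphi$ matches them, and Proposition 5.1 applies. We must have $\varepsilon=1$. For $|J|\ge2$, this follows from the sign of $h$. For $|J|=1$, the two marked diagrams are isomorphic and so have the same nonzero $b_{jj}$, and we apply (5.2).

Thus every isomorphism is of the form $\delta$ or $\delta\circ\kappa$, where $\delta$ carries $(I^P,q)$ to $(I^{P'},q')$. In particular, there are $2d$ automorphisms.

**Special pairs.** Call a term an *end* if its coefficient in the relation (2.1) is $1$ and the remaining terms form a connected graph under linking. The term $\psi$ is an end, since the graph on the $\chi_i$ is the Dynkin diagram.

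If $\gamma_j=\theta$, exactly $\#Z(G)$ terms have coefficient $1$. For $(B_n,\{n\})$, Lemma 3.6(2) shows that $\psi$ is linked to no $\chi_i$ with $i\ne1$. So the only possible ends are $\psi$ and $\chi_n$, and again there are $\#Z(G)=2$ candidates.

The automorphisms of Section 4 act transitively on these candidates:

- in types $B$, $C$ and $E_7$, use $\kappa$;
- in type $E_6$, use $\kappa$ and Lemma 4.2;
- in type $A$, use Lemma 4.3(1);
- in type $D$, use $\kappa$ and Lemma 4.3(2).

Since $\varphi^*\psi'$ is an end, we may therefore assume $\varphi^*\psi'=\psi$. By Proposition 5.1, $\varphi$ is a diagram isomorphism, possibly composed with the automorphism of Lemma 4.2. Hence the marked diagrams are isomorphic and $q=q'$.

In the automorphism group, the stabilizer of $\psi$ has order $2d$ and its orbit has size $\#Z(G)$. This gives the stated order.

**Nested pairs.** For the word (2.3) and $1\le i\le m$, put $\pi_i=\tfrac12(\pi_0-\tau_i^*\pi_0)$. This bivector retains the brackets of $a_i^\pm$ with each other and with the coordinates lying between them. All its other brackets of coordinates vanish. Thus $\pi_0=\sum\pi_i$, and $\tau_i$ changes the sign of $\pi_i$ alone. By Lemma 4.4 and Proposition 3.4,
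$$\mathfrak L^2(Y)=\Lambda^2\mathfrak t\oplus\bigoplus_{i=1}^m\mathbb C\pi_i. \tag{5.3}$$

So for every nested pair, including $(A_n,\{1\})$, the quotient $\mathfrak L^2(Y)/\Lambda^2\mathfrak t$ has dimension $\ell-n$. For other pairs it has dimension $1<\ell-n$. A nested model is therefore isomorphic only to nested models.

The five nested families have, in order,
$$(\ell,|J|)=(n,1),\quad(2n-1,2),\quad(2n-1,1),\quad(2n-1,1),\quad(2n-2,1).$$
Types $B_n$ and $C_n$ are distinguished by the sum of the coefficients in (2.1), which is $2n$ and $2n-1$ respectively. We may thus assume that the two marked diagrams are equal.

For $(A_n,\{1\})$, the product of the terms is $q$. Corollary 3.5 gives $q=q'$ and exactly $(n+1)!$ automorphisms.

In the other families, consider the pairs of terms whose ratio is a unit. By (4.1) and Lemma 3.2, they are:

- $\{\chi_1,\psi\}$ in types $B$ and $C$;
- $\{\chi_1,\psi\}$ and $\{\chi_{n-1},\chi_n\}$ in type $D$;
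- $\{\chi_1,\psi_n\}$ and $\{\chi_n,\psi_1\}$ in type $A$.

There are no others, because for $i\le m$ the divisor $a_i^-+a_i^+=0$ of $\mathcal T$ is a zero of $\chi_i$ and of no other $\chi_j$. The map $\varphi$ preserves this pairing. In type $A$, the relations (2.1) show that it also preserves the pairing $\{\chi_1,\psi_1\},\{\chi_n,\psi_n\}$.

The possible permutations of the listed terms therefore number $2$, $8$ and $4$, respectively. All are realized by compositions of $\kappa$, diagram automorphisms and the map of Lemma 4.3(3). So we may assume that $\varphi$ matches each listed term with its primed counterpart. It then permutes the $\chi_i$.

Let $\pi=\sum\varepsilon_i\pi_i+R$ as in (5.3). If $i,j$ are not adjacent, then $\{\chi_i,\chi_j\}_\pi=R(\alpha_i,\alpha_j)\chi_i\chi_j$. If $i<j$ are adjacent, then
$$\operatorname{Sp}_\pi(\chi_i,\chi_j)=\varepsilon_i\operatorname{Sp}(\chi_i,\chi_j)+R(\alpha_i,\alpha_j). \tag{5.4}$$
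The spectrum on the right is the whole progression of Lemma 3.6(1), because $iji$ is a subword. Hence the linking graph on the $\chi_i$ is the Dynkin diagram. Since $\varphi$ fixes the listed terms, it fixes every $\chi_i$.

Apply these formulas to $\pi=\varphi^*\pi_0$. They give $R=0$ and $\varepsilon_i=\pm1$ for all $i$. After composition with suitable $\tau_i$, the map $\varphi$ therefore preserves $\pi_0$, and so is the identity by Lemma 3.3. Thus $\varphi$ is a product of the $\tau_i$.

By Lemma 4.4, all $2^m$ products occur in types $B,C,D$, only the identity occurs in type $A$, and in each case $q'=q$. The automorphism groups have order $2\cdot2^{n-1}$ in types $B$ and $C$, order $8\cdot2^{n-2}$ in type $D$, and order $2d$ for $(A_n,\{1,n\})$. This completes the proof of both theorems. ∎

*Proof of Corollary 1.3.* By [SW1] one isomorphism exists, so the isomorphisms form a torsor under the automorphism group. Theorem 1.2 gives the orders $6$ and $4$. For $E_6$, the involutions of Lemmas 4.1 and 4.2 act as distinct transpositions of $\{\psi,\chi_1,\chi_6\}$, so the group is $S_3$. For $E_7$, they are two distinct involutions in a group of order four. The last assertion is Theorem 1.1. ∎

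### 5.4. Products and sharpness

For a semisimple group, the model is the product of the models of the simple factors, with the sum of their superpotentials.

**Corollary 5.3.** *Every isomorphism between two products of Rietsch's models is, after reordering the factors, a product of isomorphisms of models.*

*Proof.* Lemmas 3.1 and 3.2 and the first two assertions of Proposition 3.4 hold for a product, with the same proofs. So an isomorphism matches the terms. Join two terms if they are linked or if they occur in a common relation (2.1).

By Proposition 3.4, for monomials $g,g'$ on different factors, $\pi(d\log g,d\log g')$ depends only on their weights. So terms of different factors are never joined. The terms of a single factor form a connected graph. For $(A_n,\{1\})$ they share one relation. In the other cases the $\chi_i$ are linked along the Dynkin diagram, and $\psi_j$ shares a relation with $\chi_j$.

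By Lemma 3.3, the terms of a factor generate its function field under the field operations and the brackets in $\mathfrak L^2$. They generate nothing more, since these brackets are invariant on the product of the Lusztig tori. An isomorphism therefore matches the function fields of the factors, and hence their rings of regular functions. ∎

**Remark 5.4.** The superpotential cannot be omitted from Theorem 1.1. For $(B_n,\{1\})$ and $(A_n,\{1,n\})$, the words (2.3) and the charts (3.1) coincide. By Lemma 3.2, the two mirror varieties are isomorphic.

Isomorphisms cannot be replaced by birational maps either. The model of $\mathbb P^3=\mathrm{Sp}_4/P_1$ has superpotential
$$a+b+c+q\,\frac{a+b}{abc^2}$$
on its Lusztig torus. The substitution $x=a+b$, $y=ca/x$, $z=cb/x$ turns it into $x+y+z+q/(xyz)$, which is the model of $\mathrm{SL}_4/P_1$. The type $C$ mirrors of projective spaces are studied in [L].

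## References

[B] A. Berenstein, *Group-like elements in quantum groups, and Feigin's conjecture*, arXiv:q-alg/9605016.

[BK] A. Berenstein and D. Kazhdan, *Geometric and unipotent crystals II: From unipotent bicrystals to crystal bases*, Contemp. Math. 433 (2007).

[BZ] A. Berenstein and A. Zelevinsky, *Total positivity in Schubert varieties*, Comment. Math. Helv. 72 (1997).

[Bou] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI.

[Ch] R. Chhaibi, *Littelmann path model for geometric crystals, Whittaker functions on Lie groups and Brownian motion*, arXiv:1302.0902.

[C] C. H. Chow, *The $D_\hbar$-module mirror conjecture for flag varieties*, arXiv:2311.15523.

[GLS] C. Geiß, B. Leclerc and J. Schröer, *Kac–Moody groups and cluster algebras*, Adv. Math. 228 (2011).

[GSV] M. Gekhtman, M. Shapiro and A. Vainshtein, *Cluster algebras and Poisson geometry*, Mosc. Math. J. 3 (2003).

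[GHK] M. Gross, P. Hacking and S. Keel, *Birational geometry of cluster algebras*, Algebr. Geom. 2 (2015).

[K] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. 81 (1959).

[LT] T. Lam and N. Templier, *The mirror conjecture for minuscule flag varieties*, arXiv:1705.00758.

[LY] J. Levitt and M. Yakimov, *Rigidity of quadratic Poisson tori*, Bull. Inst. Math. Acad. Sin. 13 (2018).

[LRYZ] C. Li, K. Rietsch, M. Yang and C. Zhang, *A Plücker coordinate mirror for partial flag varieties and quantum Schubert calculus*, arXiv:2401.15640.

[L] Z. Liu, *Type C Richardson boundaries and Newton–Okounkov degenerations of odd-dimensional projective space*, arXiv:2608.11109.

[MR] B. Marsh and K. Rietsch, *The B-model connection and mirror symmetry for Grassmannians*, Adv. Math. 366 (2020).

[PR] C. Pech and K. Rietsch, *A Landau–Ginzburg model for Lagrangian Grassmannians, Langlands duality and relations in quantum cohomology*, arXiv:1304.4958.

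[PRW] C. Pech, K. Rietsch and L. Williams, *On Landau–Ginzburg models for quadrics and flat sections of Dubrovin connections*, Adv. Math. 300 (2016).

[R] K. Rietsch, *A mirror symmetric construction of $qH^*_T(G/P)_{(q)}$*, Adv. Math. 217 (2008).

[SW1] P. Spacek and C. Wang, *Towards Landau–Ginzburg models for cominuscule spaces via the exceptional cominuscule family*, arXiv preprint, April 2022.

[SW2] P. Spacek and C. Wang, *Canonical Landau–Ginzburg models for cominuscule homogeneous spaces*, arXiv:2410.05070.
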